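\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.15in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{booktabs,array}
\usepackage{tikz}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Lattice coverings by symmetric bodies]{The ball is not the worst centrally symmetric body for lattice covering in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a centrally symmetric convex body in $\R^3$ whose lattice covering density exceeds $1.4646$. The ball has lattice covering density $1.4635\ldots$, so this disproves Kallus's conjecture that ellipsoids are the worst centrally symmetric bodies for lattice covering in three dimensions. We first show that if a symmetric body contained in the unit ball covers space along a lattice of determinant greater than $25\sqrt5/27$, then it contains translates of the six Kuhn tetrahedra of some lattice basis. For our body, thirteen explicit inequalities then bound the determinant of that basis.
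\end{abstract}

\maketitle

\section{Introduction}

Which convex bodies cover space least economically? For a convex body $C\subset\R^n$, write
$$\theta^l(C)=\inf\left\{\frac{\vol(C)}{\det L}: L\text{ is a lattice with }C+L=\R^n\right\}$$
for its lattice covering density. This quantity is affinely invariant. Among centrally symmetric bodies in the plane it is largest for ellipses, by a theorem of L.~Fejes T\'oth that rests on Sas's inequality for inscribed polygons~\cite{FejesToth,Sas}. In three dimensions, Bambah~\cite{Bambah} determined the value for the unit ball $B^3$:
$$\theta^l(B^3)=\frac{5\sqrt5\,\pi}{24}=1.463503\ldots.$$

Kallus~\cite{Kallus} proved that $B^3$ is a local maximizer of $\theta^l$ among centrally symmetric convex bodies, and that the corresponding statement fails in dimensions four and five. He conjectured that the three-dimensional maximum is global, that is,
\begin{equation}\label{eq:conjecture}
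 \theta^l(C)<\theta^l(B^3)
\end{equation}
for every origin-symmetric convex body $C\subset\R^3$ other than an ellipsoid. By his local theorem, a counterexample cannot be a small perturbation of the ball. It also requires a lower bound valid for every covering lattice of the body. Sharp bounds of this kind were recently obtained by Lian and Xue~\cite{LXoct} for the octahedron, which has density $9/8$, and by Xue~\cite{Xue} for the tetrahedron, which has density $125/63$. The first value lies well below that of the ball, and the second belongs to a body without central symmetry.

We show that the conjecture is false. Let $K$ be the convex hull of the seven horizontal circles $x_1^2+x_2^2=r^2$, $x_3=z$, where
\begin{equation}\label{eq:body}
 (r,z)=(20,0),\quad(15,\pm5),\quad(9,\pm9),\quad(2,\pm34/3).
\end{equation}

\begin{theorem}\label{thm:main}
The origin-symmetric convex body $K$ satisfies
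$$\theta^l(K)\ge\frac{4972\pi}{10665}>1.4646>\theta^l(B^3).$$
\end{theorem}

A body that contains translates of the six Kuhn tetrahedra of a basis of $L$ covers space along $L$; see~\cite[Lemma~5.3]{Balitskiy} and~\cite[Theorem~1.1]{LXmin}. The key idea of~\cite{LXoct} is that a sufficiently thin covering by octahedra forces these six containments. The containments give linear inequalities for a basis matrix, and singular values turn these into a determinant bound. We follow the same plan. Our first step is a converse that holds for a whole class of bodies.

\begin{theorem}\label{thm:criterion}
Let $C\subseteq B^3$ be an origin-symmetric convex body, and let $L$ be a lattice with
$$C+L=\R^3,\qquad \det L>\frac{25\sqrt5}{27}=2.0704\ldots.$$
Then $L$ has a basis each of whose six Kuhn tetrahedra lies in a translate of $C$.
\end{theorem}

Kallus~\cite[Lemma~1]{Kallus} gave a containment criterion of this type for a fixed lattice and bodies sufficiently close to the ball. The argument of~\cite{LXoct} uses a periodic chain together with estimates specific to the octahedron. From it we take the observation that lattice tetrahedra in a translate of the body must be unimodular when the determinant is large. In place of the chain, we shrink the ball continuously to $C$ and change the triangulation by Selling's classical reduction step~\cite{CS}.

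The counterexample is stable under approximation, so \eqref{eq:conjecture} also fails for polytopes and for smooth strictly convex bodies; see Corollary~\ref{cor:stable}. We do not determine which symmetric body has the largest density.

\section{Normalization and proof outline}\label{sec:outline}

\subsection{The determinant problem}

The body $K$ consists of the points with $|x_3|\le34/3$ and
$$\sqrt{x_1^2+x_2^2}\le\min\left\{20-|x_3|,\ \tfrac{45}2-\tfrac32|x_3|,\ 36-3|x_3|\right\}.$$
Each half of $K$ is a union of three frusta. Hence
\begin{equation}\label{eq:volume}
 \vol(K)=\frac{2\pi}{3}\left(5\cdot925+4\cdot441+\frac73\cdot103\right)=\frac{39776\pi}{9}.
\end{equation}
Theorem~\ref{thm:main} therefore amounts to the implication
\begin{equation}\label{eq:goal}
 K+L=\R^3\quad\Longrightarrow\quad\det L\le9480.
\end{equation}
The circles in~\eqref{eq:body}, and hence $K$, lie in the ellipsoid
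\begin{equation}\label{eq:ellipsoid}
 E=\left\{\bv x:\frac{x_1^2+x_2^2}{20^2}+\frac{x_3^2}{11.4^2}\le1\right\}.
\end{equation}

\smallskip\noindent
{\it Notation.} The Euclidean norm is $|\cdot|$, and $\bv e_1,\bv e_2,\bv e_3$ are the coordinate vectors. We identify a simplex with its vertex set. A finite set {\it fits} in $C$ if it lies in some translate of $C$.

\subsection{Kuhn triangulations}

A {\it superbase} of $L$ is a list $(\bv v_1,\bv v_2,\bv v_3,\bv v_4)$ with sum zero whose first three members form a basis of $L$. Its {\it Kuhn tetrahedra} are the vertex sets of the closed lattice paths that use each of the four steps $\bv v_i$ once. They are the lattice translates of the six sets
$$\{\bv0,\ \bv v_i,\ \bv v_i+\bv v_j,\ \bv v_1+\bv v_2+\bv v_3\},\qquad i,j\in\{1,2,3\},\ i\ne j,$$
and they form a triangulation $\T$ of $\R^3$. The edge vectors of $\T$ are $\pm\bv v_i$ and $\pm(\bv v_i+\bv v_j)$, $i\neq j$. Permuting the superbase or negating all its members does not change $\T$.

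The six translation classes correspond to the six cyclic orders of the steps. Reversing the order reflects the tetrahedron in a point. Up to translation and point reflection there are thus three {\it types} of tetrahedra, given by the orders $1234$, $2134$ and $1324$. We say that $\T$ {\it fits} in $C$ if all its tetrahedra do. For symmetric $C$, it is enough to test one tetrahedron of each type.

For later use, note that
\begin{equation}\label{eq:selling}
 (-\bv v_1,\ \bv v_2,\ \bv v_3+\bv v_1,\ \bv v_4+\bv v_1)
\end{equation}
is again a superbase. This is Selling's step.

\subsection{Outline of the proof}

Section~\ref{sec:ball} studies lattices of determinant greater than $25\sqrt5/27$. For such a lattice, a three-dimensional set of lattice points in a unit ball is a tetrahedron or a pyramid over a parallelogram.

Section~\ref{sec:kuhn} proves Theorem~\ref{thm:criterion}. Some Kuhn triangulation fits in $B^3$. As the ball shrinks towards $C$, one of its tetrahedra may become tight. The covering by $C$ then supplies a fifth lattice point in the same translate, and the five points form a pyramid. Either the step~\eqref{eq:selling} removes the tight tetrahedron, or the pyramid contradicts a determinant bound from Section~\ref{sec:ball}.

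Section~\ref{sec:determinant} shows that $\det L\le9480$ whenever a Kuhn triangulation of $L$ fits in $K$. Since $K$ is a body of revolution, the orientation of the basis enters only through the vector of its heights. Up to symmetry and scale, this vector ranges over a triangle. We divide the triangle into fourteen pieces and attach an inequality to each of the thirteen vertices. Section~\ref{sec:completion} combines the two results.

\section{Lattice points in a unit ball}\label{sec:ball}

The purpose of this section is Lemma~\ref{lem:pyramid}. We begin with a determinant estimate for two triangles having a common edge.

\begin{lemma}\label{lem:triangles}
If both $\{\bv u,\bv u',\bv v\}$ and $\{\bv u,\bv u',-\bv v\}$ fit in $B^3$, then
$$|\det(\bv u,\bv u',\bv v)|\le\frac{25\sqrt5}{27}.$$
\end{lemma}

\begin{proof}
Suppose that points $\bv x_i$ lie in $\bv c+B^3$, and let $\lambda_i\ge0$ have sum one. Then
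$$\sum_{i<j}\lambda_i\lambda_j|\bv x_i-\bv x_j|^2\le\sum_i\lambda_i|\bv x_i-\bv c|^2\le1.$$
With weights $\frac3{10},\frac3{10},\frac25$, this gives
$$\tfrac9{100}|\bv u-\bv u'|^2+\tfrac{12}{100}\bigl(|\bv u\mp\bv v|^2+|\bv u'\mp\bv v|^2\bigr)\le1.$$
Average over the two signs and use the parallelogram law to obtain
$$15|\bv u-\bv u'|^2+6|\bv u+\bv u'|^2+24|\bv v|^2\le100.$$
The inequalities of Hadamard and of the arithmetic and geometric means now yield
$$4\det(\bv u,\bv u',\bv v)^2\le|\bv u-\bv u'|^2|\bv u+\bv u'|^2|\bv v|^2\le\frac{100^3}{27\cdot15\cdot6\cdot24}=\frac{12500}{729}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:pyramid}
Let $D=\det L>25\sqrt5/27$. Suppose that $Z\subset L$ fits in $B^3$ and contains a nondegenerate tetrahedron $T=\{\bv x_1,\ldots,\bv x_4\}$. Then $Z$ has at most five points, and a point $\bv y\in Z\setminus T$ has the form
\begin{equation}\label{eq:parallelogram}
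 \bv y=\bv x_i+\bv x_j-\bv x_k\qquad(i,j,k\text{ distinct}).
\end{equation}
\end{lemma}

\begin{proof}
For four points $\bv p_i\in B^3$, apply Hadamard's inequality to the four vectors $(1/\sqrt3,\bv p_i)$. It shows that
$$|\det(\bv p_2-\bv p_1,\bv p_3-\bv p_1,\bv p_4-\bv p_1)|\le\frac{16\sqrt3}{9}<2D.$$
For four points of $Z$, this determinant is an integer multiple of $D$, so it is $0$ or $\pm D$. By Cramer's rule, the barycentric coordinates of $\bv y$ with respect to $T$ belong to $\{0,\pm1\}$. They sum to one and $\bv y\notin T$, which proves~\eqref{eq:parallelogram}. The same conclusion holds for every nondegenerate tetrahedron in $Z$.

Suppose that $Z$ has at least six points. After a translation, it contains
$$\bv0,\quad\bv a,\quad\bv b,\quad\bv a+\bv b,\quad\bv d$$
for a basis $\bv a,\bv b,\bv d$ of $L$, together with a further point $\bv y'$. Apply~\eqref{eq:parallelogram} to $\bv y'$ and the tetrahedra formed by $\bv d$ and the triangles
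$$F_1=\{\bv0,\bv a,\bv b\},\qquad F_2=\{\bv0,\bv a,\bv a+\bv b\},\qquad F_3=\{\bv a,\bv b,\bv a+\bv b\}.$$
The coefficient of $\bv d$ in $\bv y'$ is $0$, $1$ or $-1$.

If it is $0$, then $F_1$ gives $\bv y'=\pm(\bv a-\bv b)$, whereas $F_2$ gives $\bv y'\in\{-\bv b,2\bv a+\bv b\}$. This is impossible.

If it is $1$, then $\bv y'-\bv d$ is an edge vector of both $F_1$ and $F_2$, so it is $\pm\bv a$ or $\pm\bv b$. The six points form a prism $\{\bv0,\bv u,\bv u'\}+\{\bv0,\bv v\}$, where $\bv u,\bv u',\bv v$ is a basis of $L$. This prism contains $\{\bv u,\bv u',\bv v\}$ and a translate of $\{\bv u,\bv u',-\bv v\}$, contrary to Lemma~\ref{lem:triangles}.

If it is $-1$, then $\bv y'+\bv d$ is a sum of two distinct vertices of $F_1$, and also of $F_3$. Hence $\bv y'+\bv d=\bv a+\bv b$. The vectors $\bv a+\bv b$, $\bv a-\bv b$ and $2\bv d-\bv a-\bv b$ are then differences of points of $Z$, so each has length at most two. Their determinant is $\pm4D$. Thus $D\le2$, again a contradiction.
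\end{proof}

\section{Six Kuhn tetrahedra from a thin covering}\label{sec:kuhn}

We now prove Theorem~\ref{thm:criterion}. The starting point is the classical description of three-dimensional Delaunay triangulations by obtuse superbases~\cite{CS}. We include the short argument for the part that we need.

\subsection{Coverings by the ball}

\begin{lemma}\label{lem:delaunay}
If $B^3+L=\R^3$, then some Kuhn triangulation of $L$ fits in $B^3$.
\end{lemma}

\begin{proof}
Choose a superbase minimizing $\sum_i|\bv v_i|^2$. The step~\eqref{eq:selling} changes this sum by $-2\bv v_1\cdot\bv v_2$. Since the members may be permuted, we have $p_{ij}:=-\bv v_i\cdot\bv v_j\ge0$ for all $i\ne j$.

For $\bv x=t_1\bv v_1+t_2\bv v_2+t_3\bv v_3$ and $t_4=0$, we have $|\bv x|^2=\sum_{i<j}p_{ij}(t_i-t_j)^2$. Consequently there is a point $\bv c$ such that
$$\sum_{i<j}p_{ij}(t_i-t_j)(t_i-t_j-1)=|\bv x-\bv c|^2-|\bv c|^2.$$
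The left side is nonnegative on $L$ and vanishes on $\{\bv0,\bv v_1,\bv v_1+\bv v_2,\bv v_1+\bv v_2+\bv v_3\}$. These four points are therefore nearest lattice points to $\bv c$, and their distance from $\bv c$ is at most one. The other Kuhn tetrahedra are treated by permuting the indices.
\end{proof}

\subsection{Shrinking the ball}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The hypothesis on $\det L$ is strict. After scaling $C$ and $L$ by a factor slightly less than one, we may assume that $C$ lies in the interior of $B^3$. Let $\|\cdot\|_C$ be the norm with unit ball $C$, and put
$$\|\bv x\|_s=(1-s)\|\bv x\|_C+s|\bv x|\qquad(0\le s\le1).$$
The unit ball $C_s$ of this norm is contained in $B^3$. For $s>0$ it is strictly convex and contains $C$ in its interior. For a finite set $F$, define
$$\rho_s(F)=\min_{\bv c\in\R^3}\max_{\bv x\in F}\|\bv x-\bv c\|_s.$$
This is a continuous function of $s$, and $F$ fits in $C_s$ exactly when $\rho_s(F)\le1$.

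Only finitely many Kuhn triangulations of $L$ fit in $B^3$, because their superbase vectors have length at most two. By Lemma~\ref{lem:delaunay}, at least one does. Hence there is a least $s\in[0,1]$ such that some Kuhn triangulation fits in $C_s$. We must show that $s=0$, so assume that $s>0$.

Call $F$ {\it tight} if $\rho_s(F)=1$. By strict convexity, a tight set lies in exactly one translate $\bv c+C_s$; we call $\bv c$ its {\it center}. Among the Kuhn triangulations that fit in $C_s$, choose $\T$ with the fewest tight types of tetrahedra. At least one type is tight, since otherwise $s$ could be decreased.

Let $T_0$ be a tight tetrahedron of $\T$, with center $\bv c$, and put
$$Z=L\cap(\bv c+C_s).$$
Since $C+L=\R^3$, some $\bv y\in L$ satisfies $\|\bv y-\bv c\|_C\le1$. For this point, $\|\bv y-\bv c\|_s<1$. We shall use the following observation twice:
\begin{equation}\label{eq:observation}
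 \parbox{0.8\textwidth}{if $F\subset Z$ is a triangle of $\T$ and $F\cup\{\bv y\}$ is tight, then both tetrahedra of $\T$ containing $F$ are tight and lie in $Z$.}
\end{equation}
Indeed, if $\rho_s(F)<1$, then moving $\bv c$ slightly towards a minimizing point for $F$ would show that $\rho_s(F\cup\{\bv y\})<1$. Thus $F$ is tight, with center $\bv c$. A tetrahedron of $\T$ containing $F$ fits in $C_s$, and the only translate that can contain it is $\bv c+C_s$. This proves~\eqref{eq:observation}.

If $\bv y\notin T_0$, put $T=T_0$. Otherwise let $T$ be the other tetrahedron of $\T$ containing the triangle $T_0\setminus\{\bv y\}$. By~\eqref{eq:observation}, in both cases $T$ is tight, $T\subset Z$ and $\bv y\notin T$. Lemma~\ref{lem:pyramid} gives
$$Z=T\cup\{\bv y\},\qquad\bv y=\bv x_i+\bv x_j-\bv x_k,$$
where $\bv x_1,\ldots,\bv x_4$ are the vertices of $T$ in the order of its closed path. After a translation and a relabeling of the superbase,
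$$\bv x_1=\bv0,\qquad\bv x_2=\bv v_1,\qquad\bv x_3=\bv v_1+\bv v_2,\qquad\bv x_4=\bv v_1+\bv v_2+\bv v_3.$$
We are free to start the path at any vertex and to reverse it, which negates the superbase. There are therefore two cases, according as $\bv x_i,\bv x_j$ are adjacent or opposite on the path. In both we use the tetrahedron
$$T'=\{\bv0,\ \bv v_1,\ \bv v_1+\bv v_3,\ \bv x_4\}\in\T,$$
whose type differs from that of $T$.

In the adjacent case we may assume that $\bv y=\bv x_1+\bv x_2-\bv x_3=-\bv v_2$. The triangle $\{\bv x_3,\bv x_4,-\bv v_2\}$ is contained in $Z$. The triangle
$$\{\bv x_3,\bv x_4,\bv v_2\}=\bv v_2+\{\bv v_1,\ \bv v_1+\bv v_3,\ \bv0\}$$
is a translate of a face of $T'$. Both fit in $B^3$, and $\bv x_3,\bv x_4,\bv v_2$ is a basis of $L$. Lemma~\ref{lem:triangles} contradicts the hypothesis on $\det L$.

In the opposite case we may assume that $\bv y=\bv x_1+\bv x_3-\bv x_2=\bv v_2$. Let $\T^*$ be the Kuhn triangulation of the superbase~\eqref{eq:selling}. Starting at $\bv x_2$ and taking its steps in the orders $1234$, $2134$ and $1324$, we obtain the tetrahedra
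$$\{\bv x_2,\bv x_1,\bv y,\bv x_4\},\qquad\{\bv x_2,\bv x_3,\bv y,\bv x_4\},\qquad T'.$$
The first two lie in $Z$, so $\T^*$ fits in $C_s$. Each of these two has the form $F\cup\{\bv y\}$ with $F$ a face of $T$. If it were tight, then by~\eqref{eq:observation} the neighbor of $T$ across $F$ would lie in $Z$, and so would equal $F\cup\{\bv y\}$. This is impossible, because $\bv x_2-\bv y=\bv v_1-\bv v_2$ is not an edge vector of $\T$.

Thus the only type of $\T^*$ that can be tight is that of $T'$. In $\T$ this type also occurs, and the type of $T$ is tight as well. Hence $\T^*$ has fewer tight types than $\T$, a contradiction.
\end{proof}

\section{A determinant bound for six Kuhn tetrahedra}\label{sec:determinant}

This section proves the following estimate for the body~\eqref{eq:body}.

\begin{theorem}\label{thm:determinant}
If a Kuhn triangulation of $L$ fits in $K$, then $\det L\le9480$.
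\end{theorem}

We use the half-sum coordinates of~\cite{LXoct}. Let $A$ be the matrix with columns $\bv a_i=\frac12(\bv v_i+\bv v_4)$, $i=1,2,3$. Then $\bv v_4=\bv a_1+\bv a_2+\bv a_3$ and $\bv v_i=\bv a_i-\bv a_j-\bv a_k$ for $\{i,j,k\}=\{1,2,3\}$. In particular,
$$\det L=4|\det A|.$$
The closed path through $\bv a_i,\ \bv a_k+\bv a_j,\ -\bv a_i,\ \bv a_k-\bv a_j$ has steps $-\bv v_i,-\bv v_4,-\bv v_j,-\bv v_k$. The three types of Kuhn tetrahedra are therefore represented, up to translation, by $A\Xi_1,A\Xi_2,A\Xi_3$, where $\Xi_k=(\boldsymbol\xi_{k1},\ldots,\boldsymbol\xi_{k4})$ is the ordered list
\begin{align*}
 \Xi_1&=(\bv e_1+\bv e_2,\ \bv e_1-\bv e_2,\ \bv e_3,\ -\bv e_3),\\
 \Xi_2&=(\bv e_2+\bv e_3,\ \bv e_2-\bv e_3,\ \bv e_1,\ -\bv e_1),\\
 \Xi_3&=(\bv e_3+\bv e_2,\ \bv e_3-\bv e_2,\ \bv e_1,\ -\bv e_1).
\end{align*}
Call a real matrix $A$ {\it admissible} if these three sets fit in $K$. We must prove that $|\det A|\le2370$ for every admissible $A$.

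A signed permutation of the coordinates permutes the sets $\Xi_k$ up to translation and point reflection. Thus signed permutations of the columns of $A$ preserve admissibility. Writing $\bv p,\bv p',\bv z$ for the rows of $A$, we may assume that
\begin{equation}\label{eq:chamber}
 z_1\ge z_2\ge z_3\ge0,\qquad z_1>0.
\end{equation}
Put $\bv m=\bv p\times\bv p'$, so that $\det A=\bv m\cdot\bv z$.

\subsection{Inequalities from the containments}

For $\bv y\in\R^3$, put $q=\sqrt{y_1^2+y_2^2}$ and
$$H(\bv y)=\max\{20q,\ 15q+5|y_3|,\ 9q+9|y_3|,\ 12|y_3|\}.$$
The point $(2,34/3)$ lies on the segment from $(9,9)$ to $(0,12)$. Hence $\bv y\cdot\bv x\le H(\bv y)$ for all $\bv x\in K$.

\begin{lemma}\label{lem:bilinear}
For $k=1,2,3$, let $\bv y_{k1},\ldots,\bv y_{k4}\in\R^3$ have sum zero. Let $\bv g,\bv g',\bv f$ be the rows of the matrix
$$F=\sum_{k=1}^3\sum_{l=1}^4\bv y_{kl}\,\boldsymbol\xi_{kl}^{\mathsf T}.$$
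Put $\bv n=\pm\bv g\times\bv g'$, and let $h\ge\sum_{k,l}H(\bv y_{kl})$. Then every admissible $A$ satisfies
\begin{equation}\label{eq:bilinear}
 |\bv n\cdot\bv m|\,|\bv f\cdot\bv z|\le\frac{h^3}{27}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\bv c_k$ with $A\Xi_k\subset\bv c_k+K$. The multipliers for each $k$ have sum zero, so the centers cancel:
$$\tr(AF^{\mathsf T})=\sum_{k,l}\bv y_{kl}\cdot(A\boldsymbol\xi_{kl}-\bv c_k)\le h.$$
For $R\in\mathrm O(2)$ and $\epsilon=\pm1$, the map $\operatorname{diag}(R,\epsilon)$ preserves $K$. The same inequality therefore holds for $\operatorname{diag}(R,\epsilon)A$. If $P$ and $G$ consist of the first two rows of $A$ and $F$, it reads
$$\tr(RPG^{\mathsf T})+\epsilon\,\bv f\cdot\bv z\le h.$$
Let $\sigma_1,\sigma_2$ be the singular values of $PG^{\mathsf T}$. Maximizing over $R$ and $\epsilon$ gives
$$\sigma_1+\sigma_2+|\bv f\cdot\bv z|\le h.$$
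By the Cauchy--Binet formula, $\sigma_1\sigma_2=|\det(PG^{\mathsf T})|=|\bv n\cdot\bv m|$. Now apply the inequality of the arithmetic and geometric means.
\end{proof}

When $\bv z$ is parallel to $\bv n$, inequality~\eqref{eq:bilinear} bounds $|\det A|$ directly. The next lemma interpolates between three such inequalities.

\begin{lemma}\label{lem:interpolation}
Let $(\bv n_i,\bv f_i,h_i)$, for $i$ in a three-element set $I$, be given by Lemma~\ref{lem:bilinear}. Suppose that $\bv f_i\cdot\bv n_j>0$ for all $i,j\in I$. Choose $\tau_i>0$ and put
\begin{equation}\label{eq:N}
 N_{ij}=\frac{\tau_j\,h_ih_j^2}{27\,\tau_i\,(\bv f_i\cdot\bv n_j)}.
\end{equation}
Suppose that there are $b\in\R$, $s_i>0$ and $\kappa_{ij}=\kappa_{ji}\in[0,1]$ with
$$N_{ii}\le b-s_i,\qquad\tfrac12(N_{ij}+N_{ji})\le b+\kappa_{ij}\sqrt{s_is_j}\quad(i\ne j),$$
and
\begin{equation}\label{eq:triangle-test}
 \sum_{i<j}\kappa_{ij}^2+2\prod_{i<j}\kappa_{ij}\le1.
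\end{equation}
Then $|\det A|\le b$ for every admissible $A$ whose third row $\bv z$ is a nonnegative combination of the $\bv n_i$.
\end{lemma}

\begin{proof}
Put $\bv w_i=\bv n_i/(\tau_ih_i^2)$ and $\boldsymbol\phi_i=27\tau_i\bv f_i/h_i$. Then
$$|\bv w_i\cdot\bv m|\,|\boldsymbol\phi_i\cdot\bv z|\le1,\qquad\boldsymbol\phi_i\cdot\bv w_j=1/N_{ij}.$$
Write $\bv z=\lambda\sum_jt_j\bv w_j$, where $\lambda>0$, $t_j\ge0$ and $\sum_jt_j=1$. Convexity of $x\mapsto1/x$ gives
$$|\det A|\le\lambda\sum_it_i|\bv w_i\cdot\bv m|\le\sum_i\frac{t_i}{\sum_jt_j/N_{ij}}\le\sum_{i,j}t_it_jN_{ij}.$$
With $x_i=t_i\sqrt{s_i}$, the last sum is at most
$$b-\Bigl(\sum_ix_i^2-2\sum_{i<j}\kappa_{ij}x_ix_j\Bigr).$$
By~\eqref{eq:triangle-test} and $\kappa_{ij}\le1$, all principal minors of the quadratic form in parentheses are nonnegative. The form is therefore positive semidefinite.
\end{proof}

\subsection{Thirteen inequalities}

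Table~\ref{tab:multipliers} lists thirteen choices of multipliers, indexed by $i$. For a value of $k$ that is not listed, all four multipliers are zero. A line labeled $2,3$ is used twice, with the upper signs for $k=2$ and the lower signs for $k=3$. In every line the four vectors have sum zero. The last column is an upper bound for $\sum_lH(\bv y_{kl})$ for a single value of $k$. The multipliers approximate the normals of $K$ at the contact points of nearly extremal tetrahedra, but the proof uses only the listed integers.

\begin{table}[htbp]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\caption{The multipliers.}\label{tab:multipliers}
\begin{tabular}{@{}rcccccr@{}}
\toprule
$i$&$k$&$\bv y_{k1}$&$\bv y_{k2}$&$\bv y_{k3}$&$\bv y_{k4}$&$\sum H\le$\\\midrule
1&1&$(2,0,3)$&$(-2,0,3)$&$(0,2,-3)$&$(0,-2,-3)$&180\\[2pt]
2&1&$(50,68,127)$&$(-83,-68,107)$&$(83,-68,-107)$&$(-50,68,-127)$&8097.22\\
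 &2,3&$(10,\mp2,10)$&$(-2,\pm10,-10)$&$(-12,\mp3,19)$&$(4,\mp5,-19)$&918.88\\[2pt]
3&1&$(88,117,219)$&$(-119,-117,167)$&$(119,-117,-167)$&$(-88,117,-219)$&13258.51\\
 &2,3&$(177,\mp56,186)$&$(-53,\pm189,-196)$&$(-142,\mp61,232)$&$(18,\mp72,-222)$&13785.41\\[2pt]
4&2,3&$(47,\mp21,51)$&$(-16,\pm57,-59)$&$(-39,\mp19,65)$&$(8,\mp17,-57)$&3873.36\\[2pt]
5&2,3&$(43,\mp25,75)$&$(-16,\pm58,-60)$&$(-38,\mp18,42)$&$(11,\mp15,-57)$&3850.94\\[2pt]
6&1&$(0,26,39)$&$(-28,-26,-38)$&$(28,-26,38)$&$(0,26,-39)$&2698.41\\
 &2,3&$(23,\mp13,39)$&$(-9,\pm37,-38)$&$(-37,\mp11,38)$&$(23,\mp13,-39)$&2716.19\\[2pt]
7&1&$(0,0,0)$&$(0,0,0)$&$(-8,0,8)$&$(8,0,-8)$&320\\
 &3&$(-15,29,49)$&$(-37,-29,-47)$&$(37,-29,47)$&$(15,29,-49)$&3350.13\\[2pt]
8&3&$(2,0,3)$&$(0,2,-3)$&$(-2,0,3)$&$(0,-2,-3)$&180\\[2pt]
9&1&$(5,0,15)$&$(-5,0,5)$&$(0,10,-10)$&$(0,-10,-10)$&680\\
 &3&$(34,26,43)$&$(-34,26,-43)$&$(-20,-26,49)$&$(20,-26,-49)$&3188.14\\[2pt]
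10&1&$(57,0,85)$&$(-77,0,77)$&$(10,80,-81)$&$(10,-80,-81)$&6048.69\\
 &3&$(30,20,36)$&$(-30,20,-36)$&$(-18,-20,60)$&$(18,-20,-60)$&3006.56\\[2pt]
11&1&$(40,47,93)$&$(-55,-54,77)$&$(60,-53,-80)$&$(-45,60,-90)$&6110.15\\
 &3&$(70,11,71)$&$(-10,-59,-60)$&$(-62,13,95)$&$(2,35,-106)$&5312.74\\[2pt]
12&1&$(56,77,143)$&$(-80,-81,114)$&$(78,-78,-110)$&$(-54,82,-147)$&8835.52\\
 &2&$(46,-26,53)$&$(-23,61,-65)$&$(-28,-22,54)$&$(5,-13,-42)$&3671.92\\
 &3&$(210,41,214)$&$(-34,-197,-200)$&$(-190,53,296)$&$(14,103,-310)$&16442.98\\[2pt]
13&2&$(22,-13,26)$&$(-12,24,-27)$&$(-12,-7,14)$&$(2,-4,-13)$&1486.44\\
 &3&$(48,15,50)$&$(-11,-59,-60)$&$(-44,15,70)$&$(7,29,-60)$&4063.00\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:data} records the resulting $\bv n_i,\bv f_i,h_i$, with the sign of $\bv n_i$ chosen to make its entries nonnegative. It also gives our choice of $\tau_i$, an upper bound for $N_{ii}$, and the difference $s_i$ between $2370$ and that bound. For example, the choice $i=3$ gives
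$$F=\begin{pmatrix}-351&561&561\\0&612&-612\\1294&424&424\end{pmatrix},\qquad 13258.51+2\cdot13785.41<40830=h_3.$$
Thus $\bv n_3=612\,(1122,351,351)$, and
$$N_{33}=\frac{40830^3}{27\cdot612\cdot1749516}=2354.5\ldots.$$

\begin{table}[htbp]
\centering\small
\caption{The data for Lemma~\ref{lem:interpolation}.}\label{tab:data}
\begin{tabular}{@{}rllrrrr@{}}
\toprule
$i$&$\bv n_i$&$\bv f_i$&$h_i$&$\tau_i$&$N_{ii}\le$&$s_i$\\\midrule
1&$(16,0,0)$&$(6,0,0)$&180&109&2250&120\\
2&$(47736,10140,10140)$&$(310,40,40)$&9935&112&2327&43\\
3&$(686664,214812,214812)$&$(1294,424,424)$&40830&100&2355&15\\
4&$(21432,10716,10716)$&$(244,102,102)$&7747&96&2323&47\\
5&$(19952,11368,11368)$&$(198,150,150)$&7702&95&2299&71\\
6&$(18648,18648,18648)$&$(155,155,155)$&8131&105&2297&73\\
7&$(3944,3944,2552)$&$(96,96,18)$&3671&100&2282&88\\
8&$(8,8,0)$&$(6,6,0)$&180&81&2250&120\\
9&$(5616,2880,0)$&$(118,96,0)$&3869&95&2284&86\\
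10&$(38800,11200,0)$&$(282,80,0)$&9056&110&2324&46\\
11&$(56390,17504,8434)$&$(371,147,21)$&11423&102&2333&37\\
12&$(324896,128934,87102)$&$(959,431,169)$&28951&96&2354&16\\
13&$(11624,6472,4352)$&$(157,109,43)$&5550&101&2330&40\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The determinant bound}

\begin{proof}[Proof of Theorem~\ref{thm:determinant}]
Represent a vector $\bv z$ satisfying~\eqref{eq:chamber} by the point $(z_2/z_1,z_3/z_1)$. These points fill the triangle $\Omega$ with vertices $(0,0),(1,0),(1,1)$. The vectors $\bv n_1,\bv n_8,\bv n_6$ give its vertices, and $\bv n_1,\ldots,\bv n_{10}$ occur in this order along its boundary. Consider the fourteen triangles
\begin{equation}\label{eq:triangles}
\begin{gathered}
 (1,10,2),\ (2,10,11),\ (2,11,3),\ (3,11,12),\ (3,12,4),\ (4,12,13),\ (4,13,5),\\
 (5,13,7),\ (5,7,6),\ (7,13,9),\ (7,9,8),\ (9,13,12),\ (9,12,11),\ (9,11,10),
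\end{gathered}
\end{equation}
shown in Figure~\ref{fig:chamber}. Their interior edges cancel in oppositely directed pairs, and the remaining edges run once around the boundary of $\Omega$. Hence they cover $\Omega$, and $\bv z$ is a nonnegative combination of the three vectors $\bv n_i$ belonging to one of them.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[line join=round,font=\footnotesize]
\begin{scope}[xshift=-3.9cm,yshift=2.7cm,scale=0.125]
 \filldraw[fill=black!7] (20,0)--(15,5)--(9,9)--(2,11.333)--(-2,11.333)--(-9,9)--(-15,5)--(-20,0)--(-15,-5)--(-9,-9)--(-2,-11.333)--(2,-11.333)--(9,-9)--(15,-5)--cycle;
 \draw[densely dashed] (0,0) ellipse (20 and 11.4);
 \node at (0,0) {$K$};
\end{scope}
\begin{scope}[scale=5.6]
 \coordinate (n1) at (0,0); \coordinate (n2) at (.212,.212);
 \coordinate (n3) at (.313,.313); \coordinate (n4) at (.5,.5);
 \coordinate (n5) at (.570,.570); \coordinate (n6) at (1,1);
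 \coordinate (n7) at (1,.647); \coordinate (n8) at (1,0);
 \coordinate (n9) at (.513,0); \coordinate (n10) at (.289,0);
 \coordinate (n11) at (.310,.150); \coordinate (n12) at (.397,.268);
 \coordinate (n13) at (.557,.374);
 \draw[line width=.7pt] (n1)--(n8)--(n6)--cycle;
 \draw (n2)--(n10)--(n11)--(n2) (n11)--(n3)--(n12)--(n11)--(n9)--(n12)--(n4)--(n13)--(n12)
       (n13)--(n5)--(n7)--(n13)--(n9)--(n7);
 \foreach \i in {1,...,13} \fill (n\i) circle (.008);
 \foreach \i in {2,3,4,5,6} \node[above left,inner sep=1.5pt] at (n\i) {\i};
 \foreach \i in {1,8,9,10} \node[below,inner sep=3pt] at (n\i) {\i};
 \node[right] at (n7) {7};
 \node at (.372,.158) {11}; \node at (.458,.252) {12}; \node at (.608,.355) {13};
\end{scope}
\end{tikzpicture}
\caption{Left: an axial section of $K$ and of the ellipsoid $E$. Right: the triangulation~\eqref{eq:triangles} of $\Omega$.}
\label{fig:chamber}
\end{figure}

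All inner products $\bv f_i\cdot\bv n_j$ are positive. Substituting Table~\ref{tab:data} into~\eqref{eq:N} gives the upper bounds $\gamma_{ij}\ge\frac12(N_{ij}+N_{ji})$ in Table~\ref{tab:edges}, one for each of the $26$ edges. For example,
$$N_{3,11}=\frac{102\cdot40830\cdot11423^2}{27\cdot100\cdot83966372}<2397.1,\qquad
N_{11,3}=\frac{100\cdot11423\cdot40830^2}{27\cdot102\cdot290840760}<2377.6.$$
The listed numbers $\kappa_{ij}$ satisfy $\gamma_{ij}\le2370+\kappa_{ij}\sqrt{s_is_j}$.

\begin{table}[htbp]
\centering\small
\caption{Bounds for the edges of the triangulation.}\label{tab:edges}
\begin{tabular}{@{}crl@{\qquad\quad}crl@{\qquad\quad}crl@{}}
\toprule
$i,j$&$\gamma_{ij}$&$\kappa_{ij}$&$i,j$&$\gamma_{ij}$&$\kappa_{ij}$&$i,j$&$\gamma_{ij}$&$\kappa_{ij}$\\\midrule
$1,2$&2350&0&$4,12$&2380&0.37&$8,9$&2305&0\\
$1,10$&2379&0.13&$4,13$&2354&0&$9,10$&2399&0.47\\
$2,3$&2379&0.36&$5,6$&2344&0&$9,11$&2381&0.20\\
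$2,10$&2369&0&$5,7$&2346&0&$9,12$&2395&0.68\\
$2,11$&2362&0&$5,13$&2370&0&$9,13$&2388&0.31\\
$3,4$&2362&0&$6,7$&2400&0.38&$10,11$&2340&0\\
$3,11$&2388&0.77&$7,8$&2334&0&$11,12$&2360&0\\
$3,12$&2371&0.07&$7,9$&2390&0.23&$12,13$&2375&0.20\\
$4,5$&2332&0&$7,13$&2349&0&&&\\
\bottomrule
\end{tabular}
\end{table}

For the triangles~\eqref{eq:triangles}, in the order listed, the left side of~\eqref{eq:triangle-test} is at most
\begin{gather*}
 0.02,\quad0,\quad0.73,\quad0.60,\quad0.15,\quad0.18,\quad0,\\
 0,\quad0.15,\quad0.15,\quad0.06,\quad0.69,\quad0.51,\quad0.27.
\end{gather*}
Lemma~\ref{lem:interpolation} therefore applies to every triangle with $b=2370$. We conclude that $|\det A|\le2370$, and hence $\det L\le9480$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

It remains to apply Theorem~\ref{thm:criterion} to a linear image of $K$. We then record a stability statement and an upper bound for $\theta^l(K)$.

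\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $K+L=\R^3$ and $\det L>9480$. The map
$$S=\operatorname{diag}\left(\frac1{20},\frac1{20},\frac1{11.4}\right)$$
takes the ellipsoid~\eqref{eq:ellipsoid} to $B^3$. Thus $SK\subseteq B^3$, and
$$\det(SL)>\frac{9480}{4560}>2.078>\frac{25\sqrt5}{27}.$$
By Theorem~\ref{thm:criterion}, a Kuhn triangulation of $SL$ fits in $SK$. Its image under $S^{-1}$ is a Kuhn triangulation of $L$ that fits in $K$. Theorem~\ref{thm:determinant} gives $\det L\le9480$, a contradiction.

This proves~\eqref{eq:goal}. Together with~\eqref{eq:volume}, it yields
$$\theta^l(K)\ge\frac{39776\pi}{9\cdot9480}=\frac{4972\pi}{10665}=1.464603\ldots>1.463503\ldots=\theta^l(B^3).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:stable}
There are origin-symmetric convex polytopes in $\R^3$, and origin-symmetric smooth strictly convex bodies in $\R^3$, whose lattice covering density exceeds $1.464$. In particular, ellipsoids do not maximize $\theta^l$ in either class.
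\end{corollary}

\begin{proof}
Both classes contain a body $C$ with $K\subseteq C\subseteq1.0001K$. Every covering lattice of $C$ is a covering lattice of $1.0001K$, and $\vol(C)\ge\vol(K)$. Hence $\theta^l(C)\ge1.4646/1.0001^3>1.464$.
\end{proof}

The lower bound in Theorem~\ref{thm:main} is not far from the true value. Let $A$ have columns
$$(-6.15,\ 0,\ 8.63),\qquad(10.1,\ 11.2,\ 2.83),\qquad(10.1,\ -11.2,\ 2.83).$$
Direct substitution shows that $A\Xi_1,A\Xi_2,A\Xi_3$ lie in the translates of $K$ with centers
$$(-3.075,\ 1.8,\ 4.315),\qquad(4.93,\ 4.8,\ 1.71),\qquad(4.93,\ -4.8,\ 1.71).$$
The corresponding Kuhn triangulation fits in $K$, so its lattice is a covering lattice by~\cite[Theorem~1.1]{LXmin}. Its determinant is $4|\det A|=9369.248$. Therefore
$$1.4646<\theta^l(K)<1.482.$$

\end{document}
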